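\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bT}{\mathbf{T}}
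\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\uExt}{\underline{\mathrm{Ext}}}
\newcommand{\uEnd}{\underline{\mathrm{End}}}

\begin{document}

\title{Obstruction theories and the complexes that represent them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which obstruction theories in the sense of Wise, and which systems of obstruction groups, are induced from obstruction theories in the sense of Behrend--Fantechi. A perfect Li--Tian obstruction theory is so induced exactly when a class of degree three vanishes. We find the dimensions in which this always happens, and we give a nonzero Li--Tian virtual class that is not the virtual class of any Behrend--Fantechi theory.
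\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a morphism of algebraic stacks $X\to Y$ that is of Deligne--Mumford type and locally of finite presentation. Its deformation theory concerns the diagrams
\begin{equation}\label{eqn:lift}\xymatrix{
\Spec A\ar[r]\ar[d] & X\ar[d]\\
\Spec A'\ar[r]\ar@{-->}[ur] & Y
}\end{equation}
in which $A'$ is a square-zero extension of $A$ by a module $J$. An obstruction theory decides whether the dashed arrow exists, and the definitions in use differ in how much more they record.

For Artin \cite{Art}, an obstruction theory is a system of groups $O(A,J)$ containing the obstructions. Li and Tian \cite{LT} require these groups to have the form $\Ob\otimes J$. They call the theory perfect if the tangent and obstruction spaces are computed locally by a two-term complex of vector bundles. Behrend and Fantechi \cite{BF} ask for a global complex with a map to the cotangent complex. Wise \cite{Wis} gave an intermediate definition, in which the groups are replaced by Picard groupoids $\sE(A,J)$ that are left exact in $J$. For perfect theories one has
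\begin{equation*}
\begin{pmatrix}\text{Behrend}\\ \text{Fantechi}\end{pmatrix}\Rightarrow
\begin{pmatrix}\text{Wise}\end{pmatrix}\Rightarrow
\begin{pmatrix}\text{Li}\\ \text{Tian}\end{pmatrix}.
\end{equation*}

The main theorem of \cite{Wis} says that $\sE$ comes from a perfect Behrend--Fantechi theory exactly when it is both locally of finite presentation and quasi-perfect. The second condition means that the \emph{total space} $\fE$, defined by $\fE(A)=\sE(A,A)$, is a vector bundle stack. We remove the first hypothesis, weaken the second to a condition on the groups $\sE_0(A,J)$ of isomorphism classes, and also treat theories that are not perfect.

\begin{theorem}\label{thm:A}
Let $\sE$ be an obstruction theory for $X$ over $Y$ in the sense of Wise.
\begin{enumerate}
\item The following are equivalent: $\sE$ is induced from a quasi-coherent Behrend--Fantechi theory; $\fE$ is an algebraic stack; every functor $\sE_0(A,-)$ preserves products.
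\item If $X$ is locally noetherian, then $\sE$ is induced from a coherent Behrend--Fantechi theory if and only if every $\sE_0(A,-)$ preserves products and filtered colimits.
\item The following are equivalent: $\sE$ is induced from a perfect Behrend--Fantechi theory; $\sE$ is quasi-perfect; $\fE$ is algebraic and smooth over $X$; every $\sE_0(A,-)$ is isomorphic to the tensor product with a finitely presented $A$-module.
\end{enumerate}
\end{theorem}
\noindent The proof is in Section~\ref{sec:rep}.

Wise's theorem was meant as a tool for recognizing Li--Tian theories as Behrend--Fantechi theories. Since Theorem~\ref{thm:A} has criteria that involve only groups, one would like to dispense with the groupoids altogether. The best possible statement would be that every perfect Li--Tian theory is induced from a Behrend--Fantechi theory. The next two theorems determine how far this is true.

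A system of obstruction groups $O$ is called \emph{coherent} if each $O(A,-)$ is a coherent functor, and \emph{left exact} if it satisfies the expected exact sequence (Definition~\ref{def:system}). To a coherent system we attach a class $\theta(O)$ in an $\Ext^3$ group (Definition~\ref{def:theta}).

\begin{theorem}\label{thm:B}
Suppose that $X$ is a locally noetherian Deligne--Mumford stack.
\begin{enumerate}
\item A system of obstruction groups $O$ is induced from a coherent Behrend--Fantechi theory if and only if it is coherent and left exact and $\theta(O)=0$.
\item A perfect Li--Tian theory $O$ is coherent and left exact. The following are equivalent: it is induced from a perfect Behrend--Fantechi theory; it is induced from a theory in the sense of Wise; $\theta(O)=0$.
\item Let $O$ be coherent and left exact. Then $\theta(O)=0$ if $X$ is affine. The same holds if $X$ is a noetherian scheme of dimension at most $2$ and $X\to Y$ is a local complete intersection outside a closed subset of dimension at most $1$.
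\end{enumerate}
\end{theorem}
\noindent The three parts are proved as Proposition~\ref{prop:theta}, Corollary~\ref{cor:LT} and Proposition~\ref{prop:vanish}.

\begin{theorem}\label{thm:C}
Let $Y=\Spec\CC$. Each of the following projective schemes has a perfect Li--Tian theory that is induced neither from a Behrend--Fantechi theory nor from a theory in the sense of Wise:
\begin{enumerate}
\item the quadric threefold $x_0x_1=x_2^2$ in $\PP^4$;
\item the product of $\Spec\CC[x,y]/(x^4,x^3y,xy^3,y^4)$ with an abelian surface.
\end{enumerate}
Furthermore, there is a reduced projective scheme that has a perfect Li--Tian theory of virtual dimension $7$, with nonzero virtual class, and has no perfect Behrend--Fantechi theory of virtual dimension $7$.
\end{theorem}
\noindent This is proved as Propositions~\ref{prop:quadric}, \ref{prop:surface} and~\ref{prop:smooth}.

Thus both bounds in Theorem~\ref{thm:B}~(iii) are sharp. Every perfect Li--Tian theory on a complex projective scheme of dimension at most $n$ is induced from a Behrend--Fantechi theory if and only if $n\le1$. For reduced schemes the bound is $n\le2$. Theorem~\ref{thm:C} also confirms the expectation, stated in the introduction of \cite{Wis}, that the definition given there is not equivalent to that of Li and Tian.

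Our methods draw on several sources. Grothendieck \cite{Gro} related additively cofibered categories to two-term complexes, and Theorem~\ref{thm:A} rests on an extension to such categories of a theorem of Watts \cite{Wat}. Hall used coherent functors to simplify Artin's criteria \cite{Hall2}, and noted that left exact coherent functors are representable because they preserve products \cite[Example~3.10]{Hall1}. Lurie has a representability criterion for functors that are already defined on complexes \cite[Theorem~3.6.9]{Lur}.

When a Li--Tian theory is induced from a Behrend--Fantechi theory, the two virtual classes agree \cite{KKP}. For situations in which no global complex is known, Chang--Li \cite{CL} and Kiem--Savvas \cite{KS} introduced semi-perfect and almost perfect obstruction theories. Qu \cite[Section~2.3]{Qu} describes the descent data that such theories leave out. Almost perfect theories turn out to be the same as perfect Li--Tian theories (Remark~\ref{rem:almost}), so Theorems~\ref{thm:B} and~\ref{thm:C} apply to them too.

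\subsection{Summary of the paper}

Section~\ref{sec:def} collects what we need from \cite{Gro} and \cite{Wis}. Section~\ref{sec:rep} proves the representability criterion and Theorem~\ref{thm:A}. In Section~\ref{sec:groups} we show that $\theta(O)$ is the obstruction to promoting the groups $O(A,J)$ to groupoids, to which that criterion then applies. Section~\ref{sec:ex} contains the examples.

\subsection{Notational conventions}

As in \cite{Wis}, an \emph{$X$-algebra} is a commutative ring $A$ with a map $\Spec A\to X$. A morphism of pairs $(A,I)\to(B,J)$, each consisting of an $X$-algebra and a module over it, is a map of $X$-algebras together with an $A$-linear map $I\to J$. We write $h_M=\Hom(M,-)$ and $H_i=H^{-i}$. The complex $[E_1\to E_0]$ sits in degrees $[-1,0]$.

Let $\bD(X)$ be the $2$-category of complexes with quasi-coherent cohomology in degrees $[-1,0]$, viewed as a full subcategory of the derived $\infty$-category. For $\bE\in\bD(X)$ we put $\bE_A=\tau_{\ge-1}(\bE\otimes^L A)\in\bD(A)$. The cotangent complex is $\LL_{X/Y}$, and we set
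\begin{equation*}
\bL=\tau_{\ge-1}\LL_{X/Y},\qquad \Omega_A=H_0(\bL_A),\qquad T^i(A,J)=\Ext^i_A(\bL_A,J)\quad(i=0,1).
\end{equation*}
The module $\Omega_A$ is finitely presented.

A \emph{quasi-coherent Behrend--Fantechi theory} is a morphism $\bE\to\bL$ in $\bD(X)$ that is bijective on $H_0$ and surjective on $H_1$. It is \emph{coherent} if $\bE$ has coherent cohomology, and \emph{perfect} if $\bE$ has perfect amplitude in $[-1,0]$. Like \cite{KS,Qu}, we use the truncated cotangent complex. Without the requirement of perfection this makes no difference, since $\bE$ may be replaced by $\bE\times_\bL\LL_{X/Y}$. For perfect theories the two conventions have been distinguished before, for instance in \cite{STV}. Proposition~\ref{prop:trunc} shows that the truncation is necessary, both in Theorem~\ref{thm:A}~(iii) and in the theorem of \cite{Wis}.

\section{Obstruction theories}\label{sec:def}

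\subsection{Additively cofibered categories}

A cofibered category $\sF$ over $A$-modules, with essentially small fibers, is \emph{additively cofibered} if it takes finite direct sums to products. Its fibers are then Picard groupoids. We write $e$ for the zero object, $\sF_0(J)$ for the group of isomorphism classes in $\sF(J)$, and $\sF_1(J)$ for the automorphism group of $e$. One calls $\sF$ \emph{left exact} if $\sF(I)\to\sF(J)\times_{\sF(K)}e$ is an equivalence for every exact sequence
\begin{equation}\label{eqn:ses}
0\to I\to J\to K\to0 .
\end{equation}
In that case there is a natural exact sequence
\begin{equation}\label{eqn:six}
0\to\sF_1(I)\to\sF_1(J)\to\sF_1(K)\to\sF_0(I)\to\sF_0(J)\to\sF_0(K).
\end{equation}

For $\bE\in\bD(A)$, let $\Psi_\bE(J)$ be the groupoid of maps $\bE\to J[1]$. Then $\Psi_\bE$ is left exact and additively cofibered. Its isomorphism classes form $\Ext^1(\bE,J)$ and its automorphism groups are $\Hom(H_0\bE,J)$. We call $\sF$ \emph{representable} if it is equivalent to some $\Psi_\bE$. The following form of Yoneda's lemma goes back to \cite{Gro}; compare \cite[Lemma~4.6]{Wis}.

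\begin{lemma}\label{lem:yoneda}
Let $\sF$ be left exact and additively cofibered, and let $\bE=[E_1\xrightarrow{d}E_0]$. The groupoid of morphisms $\Psi_\bE\to\sF$ is equivalent to that of pairs $(\xi,\alpha)$ with $\xi\in\sF(E_1)$ and $\alpha:d_*\xi\simeq e$.

Let $\bar\alpha\in\sF_1(\coker d)$ be the automorphism obtained by pushing $\alpha$ forward. The morphism attached to $(\xi,\alpha)$ sends the class defined by $u:E_1\to J$ to that of $u_*\xi$. It sends the automorphism $w:\coker d\to J$ to $w_*\bar\alpha$, up to a universal sign.
\end{lemma}
\begin{proof}
If $E_0$ is projective, then $\Psi_\bE$ is the quotient groupoid $[h_{E_1}/h_{E_0}]$. A morphism to $\sF$ is therefore an object $\xi\in\sF(E_1)$ with an isomorphism $(\id,d)_*\xi\simeq(\id,0)_*\xi$ in $\sF(E_1\oplus E_0)$ satisfying a cocycle condition. By additivity, the isomorphism consists of an automorphism of $\xi$ and an $\alpha$ as above. The cocycle condition says that the automorphism is the identity. The formulas follow from this description.

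In general, choose a projective module $P$ surjecting onto $E_0$ and replace $\bE$ with the quasi-isomorphic complex $[E_1\times_{E_0}P\to P]$. Left exactness gives $\sF(E_1\times_{E_0}P)\simeq\sF(E_1)\times_{\sF(E_0)}\sF(P)$, so the groupoid of pairs does not change.
\end{proof}

Let $\sA$ denote either the category of all $X$-algebras or, if $X$ is a Deligne--Mumford stack, the category of \'etale $X$-algebras. Let $\sE$ be a cofibered category over the pairs $(A,J)$ with $A\in\sA$. It is \emph{cartesian} if $\sE(A,J)\to\sE(B,J)$ is an equivalence for every $A\to B$ in $\sA$ and every $B$-module $J$ \cite[Proposition~3.1]{Wis}. For example, $\bE\in\bD(X)$ defines a cartesian category $\Psi_\bE$ by $\Psi_\bE(A,J)=\Psi_{\bE_A}(J)$.

\begin{lemma}\label{lem:glue}
The functor $\bE\mapsto\Psi_\bE$ is an anti-equivalence from $\bD(X)$ to the $2$-category of cartesian $\sE$ such that $\sE(A,-)$ is representable for every $A\in\sA$.
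\end{lemma}
\begin{proof}
Take $\sF=\Psi_\bF$ in Lemma~\ref{lem:yoneda}. A pair $(\xi,\alpha)$ is then a map from $\bF$ to the fiber of $E_1[1]\to E_0[1]$, and this fiber is $\bE$. So $\Psi$ is fully faithful on each $\bD(A)$. The restriction of $\Psi_\bE$ to $B$-modules is represented by $\tau_{\ge-1}(\bE\otimes^L_AB)$.

A cartesian category is a family of categories $\sE(A,-)$ with coherent identifications of their restrictions. The $2$-category in the statement is therefore anti-equivalent to $\varprojlim_{A\in\sA}\bD(A)$. This limit is $\bD(X)$, because complexes with quasi-coherent cohomology satisfy smooth descent (see \cite[Section~1]{HR}) and truncation commutes with flat pullback.
\end{proof}

\subsection{The cotangent complex}

By \cite[Corollary~3.8 and Section~4.2]{Wis}, an obstruction theory in the sense of Wise amounts to a cartesian \'etale stack $\sE$ of left exact additively cofibered categories, defined on all pairs $(A,J)$, with a fully faithful morphism $\Psi_\bL\to\sE$. In particular $\sE_1=T^0$. A morphism $\bE\to\bL$ induces a fully faithful morphism $\Psi_\bL\to\Psi_\bE$ exactly when it is a Behrend--Fantechi theory \cite[Proposition~4.7 and proof of Corollary~4.9]{Wis}. We say that $\sE$ is \emph{induced} from $\bE\to\bL$ if it is equivalent to $\Psi_\bE$ under $\Psi_\bL$.

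Over any $X$-algebra $A$, a Behrend--Fantechi theory $\bE_A\to\bL_A$ can be written as
\begin{equation}\label{eqn:local}
[E_1\xrightarrow{d}P]\longrightarrow[C\to P],\qquad C=E_1/N,
\end{equation}
where $P$ is free of finite rank and $N$ is the kernel of $H_1(\bE_A)\to H_1(\bL_A)$. Indeed, start from any representative $[E_1\to E_0]$, choose $P\to E_0$ surjecting onto $\Omega_A$, and replace $E_1$ with $E_1\times_{E_0}P$. Then use that $\bL_A$ is the cone of $N[1]\to\bE_A$. We obtain an exact sequence of functors on $A$-modules
\begin{equation}\label{eqn:pres}
0\to h_{\Omega_A}\to h_P\to h_{E_1}\to\Ext^1(\bE_A,-)\to0 .
\end{equation}

\section{Representability}\label{sec:rep}

\subsection{Products}

Watts's theorem \cite{Wat} says that a left exact functor from $A$-modules to abelian groups is representable if it preserves products. We need the following version for groupoids. Note that $\sF_0$ is usually not left exact.

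\begin{proposition}\label{prop:watts}
A left exact additively cofibered category $\sF$ over $A$-modules is representable if and only if $\sF_0$ and $\sF_1$ preserve products.
\end{proposition}
\begin{proof}
The condition is clearly necessary. Assume that it holds. Watts's theorem gives $\sF_1=h_M$ for some module $M$. The derived functor $R^0\sF_0$ is left exact and agrees with $\sF_0$ on injective modules. It preserves products, because a product of injective resolutions is an injective resolution. Hence $R^0\sF_0=h_H$ for some module $H$. We will construct a complex with $H_0=M$ and $H_1=H$.

Choose an exact sequence $0\to H\to I\xrightarrow{d}I'$ with $I$ and $I'$ injective. The inclusion $H\to I$ is the class of an object $\xi\in\sF(I)$. The class of $d_*\xi$ is $d|_H=0$, so there is an isomorphism $\alpha:d_*\xi\simeq e$. It determines
\begin{equation*}
\bar\alpha\in\sF_1(\coker d)=\Hom(M,\coker d).
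\end{equation*}
Replace $I'$ with $I'\oplus M$, $d$ with $(d,0)$, and $\alpha$ with $(\alpha,\id_M)$, where $\id_M$ is viewed in $\sF_1(M)$. This makes $\bar\alpha$ injective, and we no longer need $I'$ to be an injective module.

Let $E_0\subset I'$ be the preimage of $\bar\alpha(M)$. The image of $\bar\alpha$ in $\sF_1(I'/E_0)$ is zero. By left exactness, $\alpha$ therefore comes from an isomorphism $d_*\xi\simeq e$ in $\sF(E_0)$. Lemma~\ref{lem:yoneda} gives a morphism $\Phi:\Psi_\bE\to\sF$ with $\bE=[I\to E_0]$.

Now $\bar\alpha:M\to H_0(\bE)$ is an isomorphism, so $\Phi$ is bijective on all automorphism groups. If $J$ is injective, then $\Ext^1(\bE,J)=\Hom(H,J)$ and each class is defined by some $u:I\to J$. Its image under $\Phi$ is the class of $u_*\xi$, which is $u|_H\in\Hom(H,J)=\sF_0(J)$. So $\Phi$ is bijective on isomorphism classes over injective modules.

Finally, embed an arbitrary module in an injective one and compare the sequences~\eqref{eqn:six} for $\Psi_\bE$ and $\sF$. The four lemma shows that $\Phi$ is injective on isomorphism classes over every module. Applying this to the cokernel of the embedding, the other four lemma shows that it is surjective.
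\end{proof}

\subsection{Perfection}

\begin{proposition}\label{prop:rep}
Let $\sE$ be a cartesian, left exact, additively cofibered category over the pairs $(A,J)$ with $A\in\sA$, and let $\Psi_\bL\to\sE$ be fully faithful. Suppose that every $\sE_0(A,-)$ preserves products.
\begin{enumerate}
\item $\sE$ is induced from a quasi-coherent Behrend--Fantechi theory, which is unique up to isomorphism over $\bL$.
\item This theory is coherent if $X$ is locally noetherian and every $\sE_0(A,-)$ preserves filtered colimits.
\item It is perfect if every $\sE_0(A,-)$ preserves filtered colimits and surjections.
\end{enumerate}
\end{proposition}
\begin{proof}
The functor $\sE_1(A,-)=h_{\Omega_A}$ preserves products, so (i) follows from Proposition~\ref{prop:watts} and Lemma~\ref{lem:glue}.

The other assertions can be checked over the smooth $X$-algebras in $\sA$, using~\eqref{eqn:pres}. The modules $\Omega_A$ and $P$ are finitely presented. If $\sE_0(A,-)$ preserves filtered colimits, then so does $h_{E_1}$, and $E_1$ is finitely presented. This proves (ii). If $\sE_0(A,-)$ preserves surjections, then so does $h_{E_1}$, because $h_P$ does. Then $E_1$ is projective, which proves (iii).
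\end{proof}

The total space appears to record only the values of $\sE$ on free modules of rank one. In fact it records all of them, and this is why no finiteness hypothesis is needed beside quasi-perfection.

\begin{proposition}\label{prop:total}
Let $\sE$ be an obstruction theory in the sense of Wise. If $\fE$ is algebraic, then every $\sE_0(A,-)$ preserves products. If $\fE$ is also smooth over $X$, then every $\sE_0(A,-)$ is the tensor product with a finitely presented module.
\end{proposition}
\begin{proof}
Since $\sE$ is cartesian, $\fE(B)=\sE(B,B)\simeq\sE(A,B)$, naturally in the $A$-algebra $B$. For the trivial square-zero extension $B=A+J$, additivity gives
\begin{equation*}
\fE(A+J)\simeq\fE(A)\times\sE(A,J).
\end{equation*}
Thus $\sE(A,J)$ is the groupoid of extensions of the zero section $e:\Spec A\to\fE_A$ to $\Spec(A+J)$ over $A$. If $\fE_A$ is algebraic, the deformation theory of morphisms \cite[Theorem~1.5]{Ols} identifies the isomorphism classes of such extensions, naturally in $J$:
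\begin{equation*}
\sE_0(A,J)=\Ext^0(\bF,J),\qquad \bF=Le^*\LL_{\fE_A/A}.
\end{equation*}
This functor preserves products. If $\fE_A$ is smooth, then $\bF$ has perfect amplitude in $[0,1]$. In that case $\Ext^0(\bF,J)=H^0(\bF^\vee)\otimes_AJ$, and $H^0(\bF^\vee)$ is finitely presented.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $\sE$ is induced from $\bE\to\bL$, then in the notation of~\eqref{eqn:local} we have $\fE_A=[\Spec\mathrm{Sym}\,E_1/\Spec\mathrm{Sym}\,P]$. So $\fE$ is algebraic, and it is a vector bundle stack if $\bE$ is perfect. Vector bundle stacks are smooth. Propositions~\ref{prop:total} and~\ref{prop:rep} now close the cycles of implications in (i) and (iii), because the tensor product with a finitely presented module preserves products, filtered colimits and surjections.

In (ii), the conditions are sufficient by Proposition~\ref{prop:rep}. They are necessary because a bounded complex with coherent cohomology is pseudo-coherent and remains so after pullback.
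\end{proof}

\begin{remark}
Neither condition in Theorem~\ref{thm:A}~(ii) implies the other. If $X=Y=\Spec\CC[t]$, any left exact functor on $\CC[t]$-modules defines an obstruction theory with discrete fibers. The functor of $t$-power torsion is locally of finite presentation and takes finite modules to finite modules, but it does not preserve products. The functor $h_M$, with $M$ free of infinite rank, is exact and preserves products, but it does not preserve filtered colimits.
\end{remark}

\section{Obstruction groups}\label{sec:groups}

In this section $X$ is a locally noetherian Deligne--Mumford stack. Every $X$-algebra locally receives a map from an \'etale one, so a cartesian sheaf is determined by its values on \'etale $X$-algebras. From now on all $X$-algebras are \'etale. If $F$ is a functor on pairs, then $\underline F(A,J)$ denotes the presheaf $B\mapsto F(B,J\otimes_AB)$ on \'etale $A$-algebras.

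\subsection{Systems of obstruction groups}

The obstruction to~\eqref{eqn:lift} lies in $T^1(A,J)$. Since $A$ is \'etale, every element of this group is such an obstruction. A functorial choice of obstruction classes, vanishing exactly when a lift exists, is therefore a natural injection defined on $T^1$.

\begin{definition}\label{def:system}
A \emph{system of obstruction groups} is a functor $O$ from pairs $(A,J)$ to abelian groups, additive in $J$ and cartesian, together with a natural injection $T^1\to O$.
\begin{enumerate}
\item It is \emph{coherent} if each $O(A,-)$ is the cokernel of a map $h_{M''}\to h_M$ with $M$ and $M''$ finitely generated \cite{Aus}.
\item It is \emph{left exact} if, for every exact sequence~\eqref{eqn:ses}, the sequence
\begin{equation*}
T^0(A,K)\to O(A,I)\to O(A,J)\to O(A,K)
\end{equation*}
is exact. The first arrow is the boundary map to $T^1(A,I)\subset O(A,I)$.
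\end{enumerate}
It is \emph{induced} from $\bE\to\bL$, or from a theory $\sE$ in the sense of Wise, if it is isomorphic under $T^1$ to $\Ext^1(\bE,-)$, or to $\sE_0$.
\end{definition}

If $O$ is coherent, then $O(B,J\otimes_AB)=O(A,J)\otimes_AB$, so $\underline O(A,J)$ is a quasi-coherent sheaf. The same is true of $T^0$, $T^1$ and
\begin{equation*}
Q=O/T^1 .
\end{equation*}
In particular $\underline T^0(A,J)$ has no higher cohomology on affines. It follows that $\underline{\sE}_0(A,J)$ is already a sheaf on \'etale $A$-algebras, so the sheafification in \cite[Section~5]{Wis} does not change it.

\subsection{The gluing class}

Let $\Add(X)$ be the category of functors $F$ from pairs to abelian groups that are additive in the module and for which every $\underline F(A,J)$ is a sheaf. We allow values in a larger universe. Sheafification is exact and preserves additivity. So $\Add(X)$ is a Grothendieck abelian category, in which exactness is tested on the sheaves $\underline F(A,J)$.

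Two facts about sheaves of modules hold here with their usual proofs. First, restriction to an \'etale $U\to X$ has an exact left adjoint, so it preserves injectives. Second, if $G$ is injective, then the \'etale sheaf $\uHom(F,G)$ is acyclic on every $U$. This is because the \v Cech resolution of a cover consists of $\mathbb Z$-flat sheaves and stays exact when tensored with $F$. Hence there is a spectral sequence
\begin{equation}\label{eqn:ss}
H^p(X,\uExt^q(F,G))\Rightarrow\Ext^{p+q}_{\Add(X)}(F,G).
\end{equation}
When $X=\Spec A$, the functor $h_M(B,J)=\Hom_A(M,J)$ is represented by the pair $(A,M)$. Therefore
\begin{equation}\label{eqn:hM}
\uHom(h_M,G)=\underline G(A,M),\qquad\uExt^q(h_M,G)=0\quad(q>0),
\end{equation}
where the vanishing holds because the first expression is exact in $G$.

Let $\bE\in\bD(X)$ have coherent cohomology. Resolve it by a complex $\mathbf P$ in degrees $\le0$ whose terms are direct sums of sheaves $j_!\cO_U$, with $j:U\to X$ \'etale. Let $\mathcal G^\bullet\tilde J$ be the Godement resolution of the \'etale sheaf attached to $J$. It is additive in $J$ and commutes with \'etale localization. Then
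\begin{equation*}
\bT_\bE(A,J)=\tau_{\le1}\Hom^\bullet(\mathbf P|_A,\mathcal G^\bullet\tilde J)
\end{equation*}
is a complex in $\Add(X)$, in degrees $[0,1]$, which computes $\tau_{\le1}R\Hom(\bE_A,J)$. Its quotient groupoid $[\bT_\bE^1/\bT_\bE^0]$ is $\Psi_\bE$. Up to canonical quasi-isomorphism it is independent of $\mathbf P$ and contravariant in $\bE$.

The cohomology objects of $\bT_\bL$ are $T^0$ and $T^1$. Let $\tau\in\Ext^2_{\Add(X)}(T^1,T^0)$ be its Postnikov class.

\begin{definition}\label{def:theta}
The \emph{gluing class} of a coherent system of obstruction groups $O$ is the image
\begin{equation*}
\theta(O)\in\Ext^3_{\Add(X)}(Q,T^0)
\end{equation*}
of $\tau$ under the boundary map of $0\to T^1\to O\to Q\to0$.
\end{definition}

\begin{proposition}\label{prop:theta}
A system of obstruction groups $O$ is induced from a coherent Behrend--Fantechi theory if and only if it is coherent and left exact and $\theta(O)=0$.
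\end{proposition}
\begin{proof}
Suppose that $O$ is induced from $\bE\to\bL$. It is coherent by~\eqref{eqn:pres} and left exact by~\eqref{eqn:six}. The map $\bT_\bL\to\bT_\bE$ is an isomorphism on $H^0$ and is the inclusion $T^1\to O$ on $H^1$. So $\tau$ extends to a class in $\Ext^2(O,T^0)$, which means that $\theta(O)=0$.

Conversely, suppose that the three conditions hold. An extension of $\tau$ to $O$ is the Postnikov class of a complex $\bO$ with $H^0(\bO)=T^0$ and $H^1(\bO)=O$. Completing a map of triangles gives a morphism $\bT_\bL\to\bO$ that is the identity on $H^0$ and the inclusion on $H^1$. Replace $\bO$ with the truncation $\tau_{\le1}$ of an injective resolution. Then $\bO$ is in degrees $[0,1]$, its term $\bO^0$ is injective, and the morphism is a map of complexes.

The sheaf $\underline\bO^0(A,J)=\uHom(h_J,\bO^0)$ is acyclic, and so is $\underline T^0(A,J)$. Hence the map of groups $\bO^0(A,J)\to\bO^1(A,J)$ has kernel $T^0(A,J)$ and cokernel $O(A,J)$. Define
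\begin{equation*}
\sE(A,J)=[\bO^1(A,J)/\bO^0(A,J)].
\end{equation*}
This is additively cofibered, with $\sE_1=T^0$ and $\sE_0=O$. It is cartesian because $T^0$ and $O$ are, and it receives a fully faithful morphism from $\Psi_\bL$.

We check that $\sE$ is left exact. Fix $A$ and an exact sequence~\eqref{eqn:ses}, and let $\Pi$ be the group of isomorphism classes in $\sE(J)\times_{\sE(K)}e$. The functor from $\sE(I)$ to this fiber product is bijective on automorphism groups, since $T^0$ is left exact. On isomorphism classes it gives the middle arrow of
\begin{equation*}\xymatrix@R=12pt@C=16pt{
T^0(J)\ar[r]\ar@{=}[d]&T^0(K)\ar[r]\ar@{=}[d]&O(I)\ar[r]\ar[d]&O(J)\ar[r]\ar@{=}[d]&O(K)\ar@{=}[d]\\
T^0(J)\ar[r]&T^0(K)\ar[r]&\Pi\ar[r]&O(J)\ar[r]&O(K).
}\end{equation*}
The second square commutes because it does so for $\Psi_\bL$, which maps to $\sE$. The lower row is exact by the definition of $\Pi$. The upper row is exact because $O$ is left exact and contains $T^1$. By the five lemma, $\sE$ is left exact.

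Coherent functors preserve products and filtered colimits, so Proposition~\ref{prop:rep} completes the proof.
\end{proof}

\begin{proposition}\label{prop:vanish}
Let $O$ be coherent and left exact, and put $\sK^q=\uExt^q(Q,T^0)$. These are coherent sheaves on $X$, they vanish for $q\ge2$, and $\sK^1$ vanishes wherever $X\to Y$ is a local complete intersection. There is an exact sequence
\begin{equation*}
H^1(X,\sK^1)\to H^3(X,\sK^0)\to\Ext^3_{\Add(X)}(Q,T^0)\to H^2(X,\sK^1).
\end{equation*}
In particular, $\theta(O)=0$ in the cases listed in Theorem~\ref{thm:B}~(iii).
\end{proposition}
\begin{proof}
Fix $A$. We first show that $Q(A,-)$ preserves injections. Given~\eqref{eqn:ses}, suppose that $o\in O(I)$ has image $t\in T^1(J)$. Then $t$ vanishes in $T^1(K)\subset O(K)$, so it comes from some $t'\in T^1(I)$. By left exactness $o-t'$ comes from $T^0(K)$, and hence $o\in T^1(I)$.

The functor $Q(A,-)$ is coherent, so it is the cokernel of the map $h_{M''}\to h_M$ given by a homomorphism of finite modules $M\to M''$. Let $M'$ be the image of this homomorphism. The class of $M\to M'$ in $Q(M')$ vanishes in $Q(M'')$, so it is zero. Therefore
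\begin{equation*}
0\to h_{M'}\to h_M\to Q\to0
\end{equation*}
is exact on $A$-modules. Since $Q$ is cartesian, it is exact in $\Add(\Spec A)$. By~\eqref{eqn:hM}, the restrictions of the $\sK^q$ to $\Spec A$ are the sheaves attached to the cohomology of
\begin{equation}\label{eqn:K}
\Hom(\Omega_A,M)\to\Hom(\Omega_A,M').
\end{equation}
Here $\cO_X$ acts on $\sK^q$ through its action on $T^0$. So the $\sK^q$ are coherent and vanish for $q\ge2$. The spectral sequence~\eqref{eqn:ss} now gives the exact sequence, and shows that $\theta(O)=0$ when $X$ is affine.

By Proposition~\ref{prop:theta}, $O$ is therefore induced over $A$ from a theory of the form~\eqref{eqn:local}. We can then take $M=E_1$ and $M'=C$. If $\Spec A\to Y$ is a local complete intersection, then $\Ext^1(C,-)=\Ext^2(\bL_A,-)=0$. So $E_1\to C$ splits and~\eqref{eqn:K} is surjective. The remaining assertion follows from Grothendieck's vanishing theorem, since the \'etale and Zariski cohomology of a coherent sheaf agree.
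\end{proof}

\subsection{Li--Tian obstruction theories}

\begin{definition}
A \emph{Li--Tian theory} is a system of obstruction groups of the form $O(A,J)=\Ob(A)\otimes_AJ$, where $\Ob$ is a coherent sheaf on $X$. It is \emph{perfect} if \'etale locally there is a complex $\bG=[G_1\to G_0]$ of finite free modules with isomorphisms of functors $\Ext^0(\bG,-)\cong T^0$ and $\Ext^1(\bG,-)\cong O$. The rank of $\bG$ is the \emph{virtual dimension}.
\end{definition}

As in \cite[Definition~1.3]{LT}, these isomorphisms are not required to be compatible with the obstruction classes.

\begin{remark}
Li and Tian work over a field $k$. They assign obstructions only to extensions of pointed schemes over an affine base whose ideal is annihilated by the ideal of the section, and they require naturality for cartesian squares \cite[Definition~1.2]{LT}. This gives the same notion. Indeed, let $A'$ be an extension of $A$ by $J$. The pushout of $A\otimes_kA'$ along $A\otimes_kJ\to J$ is an extension of $A\otimes_kA$ of their kind, with the same class in $T^1(A,J)$ when the map to $X$ is taken on the second factor. Locally, every problem of their kind is pulled back from one of these. Their axiom gives naturality in $J$ for surjections. It then holds for an inclusion $J\to J\oplus J'$, as one sees from the two projections. Every $u:J\to J'$ is such an inclusion followed by the surjection $(u,\id)$.
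\end{remark}

\begin{proposition}\label{prop:LTlocal}
A perfect Li--Tian theory is \'etale locally induced from a perfect Behrend--Fantechi theory.
\end{proposition}
\begin{proof}
Work over an algebra $A$ where $\bG=[G_1\xrightarrow{\partial}G_0]$ exists. Yoneda's lemma gives an isomorphism $H_0(\bG)\cong\Omega_A$. Write $\bL_A=[C\xrightarrow{d}P]$ with $P$ finite free.

The image of the class of $\id_C$ under $T^1(C)\to\Ext^1(\bG,C)$ is represented by a map $\phi_1:G_1\to C$. The class of $\id_C$ vanishes in $T^1(P)$, so $d\phi_1=\phi_0\partial$ for some $\phi_0:G_0\to P$. By naturality, the map $\phi:\bG\to\bL_A$ induces the given injection $T^1\to\Ext^1(\bG,-)$. Testing on injective modules shows that $H_1(\phi)$ is surjective.

It remains to correct $H_0(\phi)$. Add $P$ to $G_0$ as a direct summand, mapping to $\bL_A$ by the identity. This does not change $\Ext^1(\bG,-)$. Now $H_0(\bG)\cong\Omega_A\oplus P$ and $H_0(\phi)$ is surjective. Let $D$ be its kernel. The cone of $\phi$ has $H_0=0$ and $H_1=D$, so there is an exact sequence
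\begin{equation*}
\Hom(H_0(\bG),D)\to\Hom(D,D)\to T^1(D)\to\Ext^1(\bG,D).
\end{equation*}
The last map is injective, so there is a retraction $H_0(\bG)\to D$. Therefore $\Omega_A\oplus D\cong\Omega_A\oplus P$. Counting dimensions gives $\Tor_1(D,A/\mathfrak m)=0$ for every maximal ideal $\mathfrak m$, so $D$ is projective.

Replace $G_0$ with the kernel of $G_0\to H_0(\bG)\to D$. This is a direct summand containing $\partial G_1$, so $H_1(\bG)$ and $\Ext^1(\bG,-)$ are unchanged, and $H_0(\phi)$ becomes an isomorphism.
\end{proof}

\begin{corollary}\label{cor:LT}
A perfect Li--Tian theory $O$ is coherent and left exact. It is induced from a perfect Behrend--Fantechi theory if and only if it is induced from a theory in the sense of Wise, and this happens if and only if $\theta(O)=0$.
\end{corollary}
\begin{proof}
A finite presentation of $\Ob(A)$ shows that $O$ is coherent. Left exactness concerns a sequence of quasi-coherent sheaves, so it can be checked locally, where it follows from Proposition~\ref{prop:LTlocal}. By Proposition~\ref{prop:rep}, if $O$ is induced from a theory of either kind, then it is induced from a perfect Behrend--Fantechi theory. Now apply Proposition~\ref{prop:theta}.
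\end{proof}

We will also need to know how the local complexes can be compared. A \emph{morphism over $\bL$} includes the choice of a $2$-isomorphism making the triangle commute.

\begin{lemma}\label{lem:morph}
Let $\bE$ and $\bE'$ be perfect Behrend--Fantechi theories on $X=\Spec A$, written as in~\eqref{eqn:local}.
\begin{enumerate}
\item Every isomorphism between their systems of obstruction groups is induced from an isomorphism over $\bL$.
\item The isomorphism classes of endomorphisms of $\bE$ over $\bL$ form the monoid $1+\Lambda$, where $\Lambda=\Hom(E_1,N)/\Hom(P,N)d$ is a nonunital ring under composition.
\end{enumerate}
\end{lemma}
\begin{proof}
A morphism $\bE\to\bE'$ over $\bL$ is a null-homotopy of $\bE\to\bL\to N'[2]$. One exists because $\Ext^2(\bE,N')=0$, and the isomorphism classes form a torsor under $\Ext^1(\bE,N')$. When $\bE'=\bE$, this group is $\Lambda$. The translate of the identity by $\gamma:E_1\to N$ is the chain map equal to $1+\gamma$ on $E_1$ and to $1$ on $P$, which commutes strictly with~\eqref{eqn:local}. This proves (ii).

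For (i), choose any morphism over $\bL$. Its effect on obstruction groups differs from the given isomorphism by a map $h_{E'_1}/h_{C'}\to\Ext^1(\bE,-)$. Such a map is an element of $\Ext^1(\bE,E_1')$ that vanishes in $\Ext^1(\bE,C')$. It therefore comes from an element of $\Ext^1(\bE,N')$, and we correct the morphism by this element. The result is bijective on $\Ext^0$ and $\Ext^1$ into injective modules, so it is an isomorphism.
\end{proof}

\begin{remark}\label{rem:almost}
An almost perfect obstruction theory \cite[Definition~3.1]{KS} consists of local perfect Behrend--Fantechi theories and a gluing of their obstruction sheaves that is locally induced from isomorphisms compatible with the maps to $\bL$. It defines a perfect Li--Tian theory. By Proposition~\ref{prop:LTlocal} and Lemma~\ref{lem:morph}, every perfect Li--Tian theory arises in this way.
\end{remark}

\section{Examples}\label{sec:ex}

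In this section $Y=\Spec\CC$. By Corollary~\ref{cor:LT}, it is enough for Theorem~\ref{thm:C} to rule out perfect Behrend--Fantechi theories.

\subsection{A quadric threefold}

Let $X\subset\PP^4$ be the quadric $x_0x_1=x_2^2$, which is singular along a line $\ell$. Here $\bL=[\cO_X(-2)\to\Omega_{\PP^4}|_X]$, and $T^1$ is the tensor product with $\cO_\ell(2)$. Since $H^1(\ell,\cO_\ell(-2))\ne0$, there is a nonsplit extension
\begin{equation}\label{eqn:quadric}
0\to\cO_\ell(2)\to\Ob\to\cO_X(4)\to0 .
\end{equation}
It splits locally, so it defines a Li--Tian theory. This theory is perfect, because it is locally induced from the projection $\bL\oplus\cO_X(-4)[1]\to\bL$.

\begin{proposition}\label{prop:quadric}
No perfect Behrend--Fantechi theory on $X$ has obstruction sheaf isomorphic to $\Ob$.
\end{proposition}
\begin{proof}
Suppose that $\bE\to\bL$ is such a theory. Its cone is $N[2]$, and $N$ is locally free because $X$ is a local complete intersection. Dualizing gives
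\begin{equation*}
0\to\cO_\ell(2)\to H^1(\bE^\vee)\to N^\vee\to0 .
\end{equation*}
Both here and in~\eqref{eqn:quadric}, the first term is the torsion subsheaf. So $N\cong\cO_X(-4)$ and this sequence does not split. The map $\bL\to N[2]$ is therefore nonzero. But there is an exact sequence
\begin{equation*}
H^1(X,\cO_X(-2))\to\Ext^2(\bL,\cO_X(-4))\to H^2(X,T_{\PP^4}(-4)|_X).
\end{equation*}
The first group is zero. The last is zero because $H^2(\PP^4,T_{\PP^4}(-4))$ and $H^3(\PP^4,T_{\PP^4}(-6))$ vanish by Bott's formula. This is a contradiction.
\end{proof}

\subsection{A nonreduced surface}

We look for two automorphisms of a Behrend--Fantechi theory that commute on the obstruction sheaf but do not commute as morphisms over $\bL$. Let
\begin{equation*}
(f_1,\dots,f_5)=(x^4,\;x^3y,\;xy^3,\;y^4,\;0),
\end{equation*}
let $I\subset\CC[x,y]$ be the ideal they generate, and put $R=\CC[x,y]/I$. This is the familiar example of an ideal that is not Ratliff--Rush closed: $x^2y^2\notin I$, but $x^2y^2I\subset I^2$. The equations define a perfect theory~\eqref{eqn:local} on $\Spec R$. The module $E_1$ is free on $e_1,\dots,e_5$, the module $P$ is free on $dx,dy$, we have $de_i=df_i$, and
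\begin{equation*}
N=\Bigl\{\sum g_ie_i:\sum g_if_i\in I^2\Bigr\}.
\end{equation*}

Let $\Lambda$ be as in Lemma~\ref{lem:morph}, and let $\Lambda_0\subset\Lambda$ be the kernel of its action on the obstruction module $\coker(d^\vee)$. A map $\gamma:E_1\to N$ lies in $\Lambda_0$ exactly when $\gamma=hd$ for some $h:P\to E_1$. For any $\gamma':E_1\to N$ we then have $\gamma\gamma'=0$, since $dN=0$, and $\gamma'\gamma=(\gamma'h)d\in\Hom(P,N)d$. Hence
\begin{equation}\label{eqn:central}
\Lambda_0\Lambda=\Lambda\Lambda_0=0 .
\end{equation}
Define $a,b\in\Lambda$ by $a(e_2)=e_5$ and $b(e_5)=x^2y^2e_4$, with all other basis vectors sent to zero. Both take values in $N$, because $f_5=0$ and $x^2y^2f_4=f_3^2$.

\begin{lemma}\label{lem:heis}
We have $a^2=b^2=ab=0$, and $c=ba$ is a nonzero element of $\Lambda_0$.
\end{lemma}
\begin{proof}
The first assertion is immediate. The map $c$ sends $e_2$ to $x^2y^2e_4$ and the other basis vectors to zero. Since $x^3y=y^4=0$ in $R$, we have $c=hd$ with $h(dx)=\frac13ye_4$ and $h(dy)=0$. So $c\in\Lambda_0$.

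Setting $x=0$ in a relation $\sum g_if_i\in I^2$ shows that $g_4\in(x,y^4)$. Thus the coefficient of $e_4$ in any element of $N$ lies in $xR$. For any $h':P\to N$, the coefficient of $e_4$ in $h'(de_2)=3x^2y\,h'(dx)+x^3h'(dy)$ therefore lies in $(x^3y,x^4)R=0$. So $c\ne h'd$.
\end{proof}

\begin{proposition}\label{prop:surface}
Let $S$ be an abelian surface. Then $X=\Spec R\times S$ has a perfect Li--Tian theory that is not induced from a perfect Behrend--Fantechi theory.
\end{proposition}
\begin{proof}
Let $\bE$ be the perfect theory on $X$ obtained by pulling back $[E_1\to P]$ and adding the pullback of $\Omega_S$. Let $\Ob$ be its obstruction sheaf. Over an affine open $V\subset S$, the endomorphisms of $\bE$ over $\bL$ form $1+\Lambda\otimes\cO(V)$. Two of them have the same effect on $\Ob$ exactly when they differ by an element of $\Lambda_0\otimes\cO(V)$.

Choose an affine open cover $\{V_i\}$ of $S$ and cocycles $u_{ij}$, $v_{ij}$ whose classes form a basis of $H^1(S,\cO_S)$. Then $v\cup u\ne0$. Put $g_{ij}=1+u_{ij}a+v_{ij}b$. By Lemma~\ref{lem:heis},
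\begin{equation*}
g_{ij}g_{jk}=g_{ik}+v_{ij}u_{jk}\,c .
\end{equation*}
So the automorphisms $g_{ij}^*$ of $\Ob$ satisfy the cocycle condition. They fix $T^1$, and therefore they glue the restrictions of $\Ob$ to a perfect Li--Tian theory on $X$.

Suppose that this theory is induced from a perfect theory $\bE'$. By Lemma~\ref{lem:morph}, its trivializations over the $V_i$ lift to isomorphisms $\psi_i:\bE'\to\bE$ over $\bL$. Then $\psi_i\psi_j^{-1}=g_{ij}+\lambda_{ij}$ with $\lambda_{ij}\in\Lambda_0\otimes\cO(V_{ij})$. These automorphisms satisfy the cocycle condition, which by~\eqref{eqn:central} reads
\begin{equation*}
v_{ij}u_{jk}\,c=\lambda_{ik}-\lambda_{ij}-\lambda_{jk}.
\end{equation*}
Apply a linear form on $\Lambda_0$ that takes the value $1$ on $c$. We find that $v\cup u=0$, a contradiction.
\end{proof}

\subsection{Smooth morphisms}

We write $\bL_X$ and $\bL_Z$ for the truncated cotangent complexes of $X$ and $Z$. A smooth morphism $\pi:X\to Z$ gives an exact triangle
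\begin{equation}\label{eqn:triangle}
\pi^*\bL_Z\to\bL_X\to\Omega_\pi ,
\end{equation}
which splits over affines. So $T^1(A,J)=\Ext^1(\bL_Z\otimes A,J)$ for every \'etale $X$-algebra $A$. A perfect Behrend--Fantechi theory $\bE_Z$ on $Z$ therefore gives a perfect Li--Tian theory on $X$. Its obstruction sheaf is $\pi^*H^1(\bE_Z^\vee)$, and it is locally induced from $\pi^*\bE_Z\oplus\Omega_\pi$.

For a coherent sheaf $G$ on $Z$, pullback followed by the boundary map of~\eqref{eqn:triangle} gives Kodaira--Spencer maps
\begin{equation*}
\rho:\Ext^i(\bL_Z,G)\to\Ext^i(\pi^*\bL_Z,\pi^*G)\to H^{i+1}(X,T_\pi\otimes\pi^*G).
\end{equation*}
Since $\pi$ is flat, they commute up to sign with boundary maps in $G$. We will construct a family for which $\rho$ is nonzero when $i=2$.

Let $x_i$ be the section of $\cO(1)$ on the $i$-th factor of $(\PP^1)^3$ that vanishes at $0$. Let $Z\subset(\PP^1)^3$ be defined by $x_1x_2=x_2x_3=0$. It is the reduced union of the surface $Z_1=\{x_2=0\}$ and the curve $Z_2=\{x_1=x_3=0\}$, which meet transversally at the origin $z$. As the zero locus of a section of a bundle of rank two, $Z$ has a perfect Behrend--Fantechi theory of virtual dimension $1$.

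Let $S$ be another copy of $(\PP^1)^3$. Choose line bundles $L_0,\dots,L_3$ on $S$ with $\uHom(L_i,L_{i-1})=\mathrm{pr}_i^*\cO(-2)$, and put $V_0=\bigoplus L_i$. Let $\kappa_i$ be a Dolbeault form, pulled back from the $i$-th factor, that generates $\Ext^1(L_i,L_{i-1})$. As forms with values in $\uEnd(V_0)$, these satisfy $\kappa_i\kappa_j=0$ unless $j=i+1$. By the K\"unneth formula, $\kappa_1\kappa_2\kappa_3$ is nonzero in $H^3(S,\uHom(L_3,L_0))$.

On $(\PP^1)^3\times S$, let $W_i$ be the extension of $\cO\boxtimes L_i$ by $\mathrm{pr}_i^*\cO(1)\boxtimes L_{i-1}$ with class $x_i\kappa_i$. Consider the bundles $W_1\oplus W_3$ on $Z_1\times S$ and $L_0\oplus W_2\oplus L_3$ on $Z_2\times S$. Both restrict to $V_0$ on $\{z\}\times S$, so they glue to a vector bundle $V$ on $Z\times S$. Define
\begin{equation*}
\pi:X=\PP(V)\to Z .
\end{equation*}
This morphism is smooth and projective of relative dimension $6$, so $X$ is reduced and projective. Its fiber over $z$ is $M=\PP(V_0)$, and $H^i(M,\cO_M)=0$ for $i>0$.

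\begin{lemma}\label{lem:KS}
The map $\rho:\Ext^2(\bL_Z,\CC_z)\to H^3(M,T_M)$ is nonzero.
\end{lemma}
\begin{proof}
Let $R'=\CC[x_1,x_2,x_3]/(x_1^2,x_2^2,x_3^2)$, let $J$ be its ideal $(x_1x_2,x_2x_3)$, and let $R=R'/J$. Then $J^2=0$ and $\Spec R\subset Z$, so $R'$ has a class $\epsilon\in\Ext^1(\bL_Z,J)$. Consider the exact sequence of $R$-modules
\begin{equation*}
0\to\CC_z\to(x_1x_2)\oplus(x_2x_3)\to J\to0 ,
\end{equation*}
whose kernel is spanned by $(-x_1x_2x_3,\,x_1x_2x_3)$. Write $\delta$ for its boundary maps. We will show that $\rho(\delta\epsilon)=\pm\delta\rho(\epsilon)$ is nonzero.

Up to sign, $\rho(\epsilon)$ is the obstruction to extending $X_R$ to a smooth scheme over $R'$ \cite[III.2.1.3]{Ill}. Let $o\in H^2(\uEnd(V)\otimes J)$ be the obstruction to extending $V_R$ to $\Spec R'\times S$. Lifts of the transition functions of $V_R$ also lift those of $X_R$. Hence the natural map from $\uEnd(V)$ to vertical vector fields carries $o$ to $\pm\rho(\epsilon)$.

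By GAGA we may compute $o$ with Dolbeault forms. The bundle $V_R$ is $V_0\otimes R$ with the operator $\bar\partial+\xi$, where $\xi=\sum x_i\kappa_i$. So $o$ is represented by the curvature of the same operator over $R'$, which is
\begin{equation*}
\xi^2=x_1x_2\,\kappa_1\kappa_2+x_2x_3\,\kappa_2\kappa_3 .
\end{equation*}
Lift this to $(x_1x_2\,\kappa_1\kappa_2,\;x_2x_3\,\kappa_2\kappa_3)$ and apply $\bar\partial+[\xi,-]$. The result is $(-x_1x_2x_3,\,x_1x_2x_3)\,\kappa_1\kappa_2\kappa_3$, so $\delta o=\kappa_1\kappa_2\kappa_3$. This is a nonzero class in the cohomology of the traceless endomorphisms of $V_0$, which is $H^3(M,T_{M/S})$. That group injects into $H^3(M,T_M)$, because $H^2(S,T_S)=0$.
\end{proof}

\begin{proposition}\label{prop:smooth}
The scheme $X$ has a perfect Li--Tian theory of virtual dimension $7$ whose virtual class is nonzero. It has no perfect Behrend--Fantechi theory of virtual dimension $7$.
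\end{proposition}
\begin{proof}
The Li--Tian theory is the one pulled back from $Z$. Its obstruction sheaf vanishes on the open subset $\pi^{-1}(Z_2\setminus\{z\})$, which is smooth of dimension $7$. The virtual class restricts to the fundamental class of this subset, so it is nonzero.

Suppose that $\bE\to\bL_X$ is a perfect theory of rank $7$, with cone $N[2]$. There is an exact sequence of sheaves
\begin{equation*}
\uExt^1(\bL_X,\cO_M)\xrightarrow{u}H^1(\bE^\vee)\otimes\cO_M\to\uHom(N,\cO_M)\xrightarrow{w}\uExt^2(\bL_X,\cO_M)\to0 .
\end{equation*}
The ideal of $Z$ at $z$ is minimally generated by two quadrics. So $\uExt^1(\bL_X,G)=G^{\oplus2}$, naturally in the $\cO_M$-module $G$. The fiber of $u$ at a closed point $x\in M$ is therefore the injection $\Ext^1(\bL_X,\CC_x)\to\Ext^1(\bE,\CC_x)$, whose source has dimension $2$. The tangent space of $X$ at $x$ has dimension $9$, so the target has dimension $9-7=2$. By Nakayama's lemma $u$ is surjective, and hence $w$ is an isomorphism.

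On global sections, $w$ factors through $\Ext^2(\bL_X,\cO_M)$. This group therefore surjects onto
\begin{equation*}
H^0(\uExt^2(\bL_X,\cO_M))=H^0(\uExt^2(\pi^*\bL_Z,\cO_M))=\Ext^2(\pi^*\bL_Z,\cO_M).
\end{equation*}
The first equality holds because $\Omega_\pi$ is locally free. The second holds because $\uExt^q(\pi^*\bL_Z,\cO_M)=\Ext^q(\bL_Z,\CC_z)\otimes\cO_M$ by flat base change, and these sheaves have no higher cohomology. It follows that the boundary map $\Ext^2(\pi^*\bL_Z,\cO_M)\to H^3(M,T_M)$ of~\eqref{eqn:triangle} is zero. This contradicts Lemma~\ref{lem:KS}.
\end{proof}

\subsection{The untruncated cotangent complex}

\begin{proposition}\label{prop:trunc}
Let $R=\CC[x,y]/(x^2,y^2)^2$ and $X=\Spec R\times\PP^1\times\PP^1$. There is an obstruction theory on $X$ in the sense of Wise, quasi-perfect and locally of finite presentation, that is not induced from any morphism $\bE'\to\LL_X$ with $\bE'$ of perfect amplitude in $[-1,0]$.
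\end{proposition}
\begin{proof}
We first show that the Postnikov class $\gamma\in\Ext^2_R(H_1(\LL_R),H_2(\LL_R))$ is nonzero. Put $R_0=\CC[s,t]/(s,t)^2$. The complex $\tau_{\ge-2}\LL_{R_0/\CC[s,t]}$ is the Lichtenbaum--Schlessinger complex $H\to R_0^3$ \cite{LS}, where $H$ is the module of syzygies of $(s^2,st,t^2)$ modulo the Koszul syzygies. It is generated by the two linear syzygies, and its image in $R_0^3$ is $H/(s,t)H$. The kernel $(s,t)H$ is nonzero, because there are four independent quadratic syzygies and only three Koszul ones. By Nakayama's lemma $H\to H/(s,t)H$ does not split. So the Postnikov class $\gamma_0$ of this complex is nonzero.

Make the flat base change $s=x^2$, $t=y^2$, and let $I=(x^2,y^2)^2$. The corresponding class of $\LL_{R/\CC[x,y]}$ is $\gamma_0\otimes1\in\Ext^2_R(I/I^2,H_2(\LL_R))$, and $\gamma$ is its restriction to $H_1(\LL_R)\subset I/I^2$. Since $xy\,df\in I\,\Omega_{\CC[x,y]}$ for every $f\in I$, multiplication by $xy$ maps $I/I^2$ into $H_1(\LL_R)$. The pullback of $\gamma$ along this map is $\gamma_0\otimes xy$. It is nonzero because $R$ is free over $R_0$ on $1,x,y,xy$. So $\gamma\ne0$.

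The class $\gamma$ stays nonzero when it is pulled back to the first three terms $F_2\to F_1\to F_0$ of a resolution of $H_1(\LL_R)$ by finite free modules. We now shorten this complex. Let $F_n\to\dots\to F_0$ be a complex of vector bundles on a scheme, with $n\ge1$. Pull it back to the product with $\PP^1$, add $F_n(1)^{\oplus2}$ to $F_{n-1}$, and let $F_n$ map to the new summand by the homogeneous coordinates. Then $F_n$ becomes a subbundle of the next term, so the new complex is quasi-isomorphic to a complex of vector bundles of length $n-1$. It maps onto the old complex. Since $R\Gamma(\PP^1,\cO(-1))=0$, this map does not change $\Ext$ groups into sheaves pulled back from the base.

Doing this twice gives a vector bundle $W$ on $X$ and a map $W\to H_1(\LL_X)$ along which the Postnikov class of $\LL_X$ pulls back to a nonzero class. The resulting map $W[1]\to\bL$ does not lift to $\LL_X$. Let $\bE\to\bL$ be its direct sum with the perfect theory given by the equations of $R$. This is a perfect Behrend--Fantechi theory, so $\Psi_\bE$ is quasi-perfect and locally of finite presentation. If $\Psi_\bE$ were induced from $\bE'\to\LL_X$, then $\bE'\simeq\bE$ over $\bL$ by Proposition~\ref{prop:rep}~(i), and $W[1]\to\bL$ would lift.
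\end{proof}

\end{document}
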